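\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Kor}[Thm]{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sus}{\Sigma^{\infty}_{+}}

\title{A change of variables for certain Koras-Russell threefolds of the third kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Syed proved that the Koras-Russell threefolds $Y=\{x+x^{d}y^{a}+z^{b}+t^{c}=0\}$ have no non-zero Chow groups in positive codimension, and hence no non-trivial vector bundles. We obtain the vanishing of the Chow groups from one monomial change of variables and the localization sequence. The same change of variables shows that $Y$ is stably $\A^1$-contractible. This recovers Syed's theorem on the Chow-Witt groups of $Y$ and removes its hypothesis that $a$ is odd.
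\end{abstract}

\tableofcontents

\section{Introduction}

While working towards the linearization of $\Gm$-actions on $\A^3_{\mathbb{C}}$, M. Koras and P. Russell found a class of smooth affine threefolds which are topologically contractible but differ from affine space (cf. \cite{KR}). Those which carry a non-trivial $\mathbb{G}_a$-action form two explicit families, called the first and the second kind. All others are said to be of the third kind. The following problem goes back to \cite[Question 7.12]{KR}:

\medskip\noindent
\textbf{Question 1.} Is every algebraic vector bundle on a Koras-Russell threefold trivial?
\medskip

M. P. Murthy gave a positive answer for the first kind (cf. \cite[Corollary 3.8]{M}), and M. Hoyois, A. Krishna and P. A. {\O}stv{\ae}r did so for the first two kinds (cf. \cite[Corollary 3.7]{HKO}). T. Syed \cite{Sy2} then treated the threefolds
\[
Y:=\{x+x^{d}y^{a}+z^{b}+t^{c}=0\}\subset\A^4_k .
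\]
Here $k$ is algebraically closed of characteristic $0$, and $a,b,c,d\geq 2$ are integers with $a,b,c$ pairwise coprime and $\gcd(a,d-1)=1$. For $k=\mathbb{C}$ and large $a,b,c$, these threefolds are of the third kind. The purpose of this paper is to give a short proof of his main result \cite[Theorem 2]{Sy2} (cf. Theorem \ref{Chow} and Corollary \ref{VB} below):

\medskip\noindent
\textbf{Theorem 2.} The groups $CH^1(Y)$, $CH^2(Y)$ and $CH^3(Y)$ vanish, and every algebraic vector bundle on $Y$ is trivial.
\medskip

We know of two earlier proofs. Syed presents $Y$ as a cyclic covering in three ways and uses the motivic cohomology of such coverings (cf. \cite{Sy1}) to show that $CH^1(Y)$ and $CH^2(Y)$ are both divisible and of finite exponent. For $CH^3(Y)$ he invokes unique divisibility. More recently, H. Liu and B. Roy \cite{LR} proved that all vector bundles on a rational, topologically contractible, smooth affine complex threefold are trivial, and thereby settled Question 1 completely. Their paper works with a smooth projective compactification and draws on Hodge theory, unramified cohomology and the Bloch-Ogus spectral sequence.

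Like Syed, we compare $Y$ with the threefold of the first kind
\[
X:=\{x+x^{d}y+z^{b}+t^{c}=0\}\subset\A^4_k .
\]
A transfer argument for the covering $Y\to X$ loses information at the primes dividing $a$. We replace the covering by an explicit \emph{isomorphism}
\[
(Y\setminus\{y=0\})\times\Gm\;\cong\;(X\setminus\{y=0\})\times\Gm .
\]
A factor $\Gm$ does not change Chow groups, and the divisor $\{y=0\}$ is an affine plane. This reduces the problem to $X$, where it takes a few lines. The whole computation needs only proper push-forward, localization and homotopy invariance for ordinary Chow groups. As in both earlier proofs, the statement on vector bundles then follows from their classification by Chern classes.

Threefolds of the first two kinds are stably $\A^1$-contractible by \cite[Theorem 4.2]{HKO}, and those of the first kind are $\A^1$-contractible by \cite{DF}. For the third kind, stable $\A^1$-contractibility is raised as an open problem in \cite[Section 1]{Sy2} and \cite[Section 5]{LR}. The isomorphism above settles it for $Y$ (cf. Theorem \ref{Stable} and Corollary \ref{CW} below):

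\medskip\noindent
\textbf{Theorem 3.} The threefold $Y$ is stably $\A^1$-contractible. Consequently $\widetilde{CH}^{i}(Y,\mathcal{L})=0$ for every line bundle $\mathcal{L}$ on $Y$ and $i=1,2,3$.
\medskip

For odd $a$, the second assertion is \cite[Theorem 3]{Sy2}. Theorem 3 is not used in the proof of Theorem 2, and no result of \cite{Sy1}, \cite{Sy2} or \cite{LR} is used in either proof.

Several ideas are borrowed. Isomorphisms of $\Gm$-cylinders built from a B\'ezout relation appear in A. Dubouloz's counterexamples to cancellation for tori (cf. \cite[Section 2.1]{D}). The $\Gm$-action behind our formula is the one used in \cite{KR} and \cite{Sy2}. The facts about $X$ are all known, and we include proofs for completeness: the decomposition of $X$ along $\{x=0\}$ is taken from \cite[Section 3]{HKO}, and the device of removing a line and computing a degree is taken from \cite{DF} (see also \cite[Theorem 4.7]{DPO}).

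\section{Preliminaries}\label{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic $0$. Varieties over $k$ are integral but may be singular, and $CH^i(V):=CH_{\dim V-i}(V)$. For a regular function $f$ on $V$ we write $V_f:=\{f\neq 0\}$.

\begin{Def}
A variety $V$ is Chow-trivial if $CH^i(V)=0$ for all $i\geq 1$.
\end{Def}

Homotopy invariance gives $CH^i(V)\cong CH^i(V\times\A^1)$ (cf. \cite[Theorem 3.3(a)]{Fu}), so affine spaces are Chow-trivial. For a prime divisor $D\subset V$, the localization sequence
\[
CH^{i-1}(D)\to CH^i(V)\to CH^i(V\setminus D)\to 0
\]
is exact (cf. \cite[Proposition 1.8]{Fu}). We record two standard consequences.

\begin{Lem}\label{Basic}
Let $V$ be a variety.
\begin{itemize}
\item[(a)] $V$ is Chow-trivial if and only if $V\times\Gm$ is.
\item[(b)] Let $f$ be a non-zero regular function on $V$ whose zero scheme $D$ is a Chow-trivial variety. Then $V$ is Chow-trivial if and only if $V_f$ is.
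\end{itemize}
\end{Lem}

\begin{proof}
In both cases it suffices to see that the first map of a localization sequence is zero. For (a), take the divisor $V\times\{0\}\subset V\times\A^1$. Each subvariety $Z\times\{0\}$ is the divisor of the last coordinate on $Z\times\A^1$, so its class vanishes. For (b), the group $CH^{i-1}(D)$ is zero if $i\geq 2$. If $i=1$, it is generated by $[D]$, which maps to the class of $\operatorname{div}(f)$.
\end{proof}

The passage from cycles to vector bundles rests on the following classification.

\begin{Thm}[{\cite[Theorem 1]{AF}, \cite[Theorem 2.1(iii)]{KM}}]\label{Classification}
Two vector bundles of the same rank on a smooth affine threefold $V$ over $k$ are isomorphic if their Chern classes in $CH^1(V)$, $CH^2(V)$ and $CH^3(V)$ agree.
\end{Thm}

The two references treat ranks $2$ and $3$. Rank $1$ is the equality $\operatorname{Pic}(V)=CH^1(V)$, and higher ranks reduce to rank $3$ by Serre's splitting theorem.

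\medskip
The rest of this section is needed only for Theorem 3. We work in the stable motivic homotopy category $\mathcal{SH}(k)$, regarded as a stable $\infty$-category, with spheres $S^{p,q}$. For a morphism $g\colon V\to W$ of smooth varieties, let $R(g)$ be the fiber of $\Sus V\to\Sus W$, and put $R(V):=R(V\to\operatorname{Spec}k)$. Any $k$-point of $V$ splits $R(V)$ off from $\Sus V$ as the reduced suspension spectrum. For instance, $R(\A^n)=0$ and $R(\Gm)\cong S^{1,1}$. We call $V$ stably $\A^1$-contractible if $R(V)=0$. We use three foundational facts.

\begin{itemize}
\item \emph{Purity} (cf. \cite[Section 3, Theorem 2.23]{MV}, \cite[Theorem 3.23]{H}). A smooth closed subvariety $Z$ of codimension $r$ in a smooth variety $V$, with trivialized normal bundle, gives a cofiber sequence
\[
\Sus(V\setminus Z)\to\Sus V\to S^{2r,r}\wedge\Sus Z .
\]
It is natural for pullback along morphisms transversal to $Z$.
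\item \emph{Morel's theorem} (cf. \cite[Corollary 6.43]{Mo2}). The endomorphism ring of $S^{p,q}$ is the Grothendieck-Witt ring $GW(k)$. For our field $k$, this ring is $\Z$.
\item \emph{Representability} (cf. \cite[Section 6.1]{V}, \cite[Corollary 19.2]{MVW}, \cite[Sections 5 and 6]{Mo1}). There are spectra $E$ and $\widetilde{E}$ such that, naturally in the smooth variety $V$,
\[
CH^i(V)\cong[\Sus V,S^{2i,i}\wedge E],\qquad
\widetilde{CH}^i(V)\cong[\Sus V,S^{2i,i}\wedge\widetilde{E}].
\]
\end{itemize}

\begin{Lem}\label{Divisor}
Let $f$ be a regular function on a smooth variety $V$ whose zero scheme $Z$ is a smooth prime divisor. Then there is a cofiber sequence
\[
R(f\colon V_f\to\Gm)\to R(V)\to S^{2,1}\wedge R(Z).
\]
\end{Lem}

\begin{proof}
The morphism $f\colon V\to\A^1$ is transversal to $\{0\}$, so it maps the purity sequence of $Z\subset V$ to that of $\{0\}\subset\A^1$. Take the fibers of the three maps and use that $\Sus\A^1\cong\Sus\operatorname{Spec}k$.
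\end{proof}

\section{Results}\label{Results}

Let $a,b,c,d$ and $X,Y$ be as in the introduction, and put $N:=(d-1)bc$. The coprimality assumptions say exactly that
\[
\gcd(a,N)=1\qquad\text{and}\qquad\gcd(b,c)=1 .
\]
Both $X$ and $Y$ are integral, by Eisenstein's criterion applied first in $z$ and then in $t$. They are smooth: where the $y$-derivative of the equation vanishes, we have $xy=0$, and there the $x$-derivative equals $1$.

\begin{Lem}\label{Key}
There is an isomorphism $\Phi\colon Y_y\times\Gm\to X_y\times\Gm$. If $\lambda$ denotes the coordinate of $\Gm$, then $(y,\lambda)\circ\Phi=\theta\circ(y,\lambda)$ for an automorphism $\theta$ of $\Gm^2$.
\end{Lem}

\begin{proof}
Choose integers $p,q$ with $ap-Nq=1$. The monomial map
\[
\theta(y,\lambda):=(y^{a}\lambda^{-N},\,y^{-q}\lambda^{p})
\]
has determinant $1$, so it is an automorphism of $\Gm^2$. Define
\[
\Phi(x,y,z,t,\lambda):=(\lambda^{bc}x,\;y^{a}\lambda^{-N},\;\lambda^{c}z,\;\lambda^{b}t,\;y^{-q}\lambda^{p}).
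\]
This map rescales $x,z,t$ by powers of $\lambda$ and then applies $\theta$, so it is an automorphism of $\{y\lambda\neq 0\}\subset\A^5$. Since $dbc-N=bc$, we have
\[
\Phi^{*}(x+x^{d}y+z^{b}+t^{c})=\lambda^{bc}\,(x+x^{d}y^{a}+z^{b}+t^{c}).
\]
Hence $\Phi$ carries $Y_y\times\Gm$ isomorphically onto $X_y\times\Gm$.
\end{proof}

\begin{Thm}\label{Chow}
The threefolds $X$ and $Y$ are Chow-trivial.
\end{Thm}

\begin{proof}
The zero scheme of $x$ in $X$ is $C\times\A^1$, where $C:=\{z^b+t^c=0\}\subset\A^2$. As $\gcd(b,c)=1$, the curve $C$ is integral, with normalization
\[
\A^1\to C,\qquad s\mapsto(s^{c},\zeta s^{b}),\qquad\text{where }\zeta^{c}=-1 .
\]
Every closed point of $C$ is the push-forward of a point of $\A^1$ under this finite map. So $C$ is Chow-trivial, and hence so is $C\times\A^1$. Solving the equation of $X$ for $y$ gives $X_x\cong\Gm\times\A^2$, which is Chow-trivial by Lemma \ref{Basic}(a). Thus $X$ is Chow-trivial by Lemma \ref{Basic}(b).

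In both $X$ and $Y$, the zero scheme of $y$ is $\{x+z^b+t^c=0\}\cong\A^2$. Lemmas \ref{Basic} and \ref{Key} therefore pass Chow-triviality along the list
\[
X,\qquad X_y,\qquad X_y\times\Gm\cong Y_y\times\Gm,\qquad Y_y,\qquad Y. \qedhere
\]
\end{proof}

\begin{Kor}\label{VB}
Every algebraic vector bundle on $Y$ is trivial.
\end{Kor}

\begin{proof}
By Theorem \ref{Chow}, a vector bundle on $Y$ has the same Chern classes as the trivial bundle of its rank. Now apply Theorem \ref{Classification}.
\end{proof}

This completes the proof of Theorem 2. For Theorem 3 we follow the same route in $\mathcal{SH}(k)$.

\begin{Thm}\label{Stable}
The threefolds $X$ and $Y$ are stably $\A^1$-contractible.
\end{Thm}

\begin{proof}
We begin with $X$. Let $L:=\{x=z=t=0\}\cong\A^1$ and $W:=X\setminus L$. The normalization of $C$ is an isomorphism away from the origin, so the zero scheme of $x$ in $W$ is $(C\setminus\{0\})\times\A^1\cong\Gm\times\A^1$. The morphism $x\colon W_x\to\Gm$ is the projection $\Gm\times\A^2\to\Gm$, so $R(x\colon W_x\to\Gm)=0$. Lemma \ref{Divisor} gives
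\[
R(W)\cong S^{2,1}\wedge R(\Gm\times\A^1)\cong S^{3,2}.
\]
The normal bundle of $L$ is trivial because $L\cong\A^1$. Purity for $L\subset X$ therefore yields a cofiber sequence $R(W)\to R(X)\to S^{4,2}$, which we rotate to
\[
R(X)\to S^{4,2}\xrightarrow{\ \partial\ }S^{4,2}.
\]
By Morel's theorem, $\partial$ is multiplication by an integer $n$. Applying $[-,S^{4,2}\wedge E]$, we get an exact sequence
\[
\Z\xrightarrow{\ n\ }\Z\to[R(X),S^{4,2}\wedge E].
\]
The last group is a direct summand of $CH^2(X)$, which vanishes by Theorem \ref{Chow}. Hence $n=\pm1$ and $R(X)=0$.

Now apply Lemma \ref{Divisor} to the function $y$ on $X$ and on $Y$. Both zero schemes are affine planes, so
\[
R(X)\cong R(y\colon X_y\to\Gm),\qquad R(Y)\cong R(y\colon Y_y\to\Gm).
\]
By Lemma \ref{Key}, these two morphisms become isomorphic after taking the product with $\mathrm{id}_{\Gm}$. Since $R(g\times\mathrm{id}_{\Gm})\cong R(g)\wedge\Sus\Gm$ for every morphism $g$, it follows that
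\[
R(Y)\wedge\Sus\Gm\cong R(X)\wedge\Sus\Gm=0 .
\]
The point $1\in\Gm$ makes $R(Y)$ a retract of the left-hand side, so $R(Y)=0$.
\end{proof}

\begin{Kor}\label{CW}
For every line bundle $\mathcal{L}$ on $Y$ and $i=1,2,3$, the group $\widetilde{CH}^{i}(Y,\mathcal{L})$ vanishes.
\end{Kor}

\begin{proof}
The bundle $\mathcal{L}$ is trivial because $CH^1(Y)=0$. Theorem \ref{Stable} and representability then give $\widetilde{CH}^{i}(Y,\mathcal{L})\cong\widetilde{CH}^{i}(Y)\cong\widetilde{CH}^{i}(\operatorname{Spec}k)=0$.
\end{proof}

\end{document}
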